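\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{A short proof of the duality of (2,3,5)-distributions and Lagrangian cone structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishikawa, Kitagawa, Tsuchida and Yukuno proved that $(2,3,5)$-distributions, pseudo-product structures of $G_2$-type, and non-degenerate Lagrangian cone structures with an osculating condition are locally equivalent. We derive their theorem by applying the Leibniz rule twice to one Lie bracket. The resulting identity shows that the growth condition on one side and the contact condition on the other are the non-vanishing of the same function.
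\end{abstract}

\section{Introduction}

Let $D$ be a distribution of rank $2$ on a $5$-dimensional manifold $Y$, and put $\pa D=[D,D]$ and $\pa^{(2)}D=[D,\pa D]$. One calls $D$ a {\it $(2,3,5)$-distribution} if $\pa^{(2)}D=TY$. Since $\pa D$ has three local generators and $\pa^{(2)}D$ has two more, the ranks are then $2,3,5$.

The study of these distributions goes back to Cartan \cite{Cartan}. Their singular paths form, locally, a contact $5$-manifold $X$ carrying a field of cones $C$ (\cite{BH}\cite{Zelenko}\cite{AZ}\cite{IKY}). Ishikawa, Kitagawa, Tsuchida and Yukuno \cite[Theorem 3.1]{IKTY} determined which cone fields occur, and obtained a duality through a double fibration
$$
(Y,D)\xleftarrow{\ \pi_Y\ }(Z,\ E=K\oplus L)\xrightarrow{\ \pi_X\ }(X,C).
$$
Holomorphic counterparts, in terms of rational curves on contact manifolds, were developed by Hwang and Li \cite{HL1}\cite{HL2} and by Hwang and The \cite{HT}.

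In this paper we give a short, self-contained proof of the theorem of \cite{IKTY} (Theorem \ref{main}). Let $k,l$ span $K,L$, and write $v'=[k,v]$. The proof rests on the identities
\begin{equation}\label{leibniz}
[l,l']'=[l,l''],\qquad [l,l']''=[l',l'']+[l,l'''].
\end{equation}
The bracket $[l',l'']$ decides whether $D$ has growth $(2,3,5)$. The product of $[l',l'']$ and $[l,l''']$, read in a line bundle, is the Pfaffian that decides whether $X$ is contact. By \eqref{leibniz} the two brackets are opposite in that line bundle, so the two questions are the same.

The proof in \cite{IKTY} uses a separate argument for each of the four passages $Y\to Z$, $Z\to Y$, $Z\to X$ and $X\to Z$. Here each half of the duality is one equivalence, and both halves use the same identity. No converse has to be computed, and the seven bracket relations on $Z$ reduce to three conditions. The necessity of the osculating condition, which is not written out in the arXiv version of \cite{IKTY}, comes from the same formula as its sufficiency. Our step-by-step comparison is with that version. The holomorphic works above prove differently formulated statements, and we do not use them.

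The ingredients are known, and our contribution is their arrangement. Lemma \ref{prolong} is Cartan's prolongation and its inverse (cf.\ \cite{BH}\cite{MZ}). Filtering by repeated brackets with $K$ is the method of Jacobi curves \cite{Zelenko}\cite{AZ}. The first identity in \eqref{leibniz} and the normalizations of $K$ and $L$ occur in \cite{IKTY}. The line field $L$ is a characteristic conic connection in the sense of Hwang and Mok; see \cite{HN}, whose Lemma 1.19 is a general form of the first identity. Differentiating the Lagrangian condition along a projective curve is classical.

As in \cite{IKTY}, the duality is local in position and in direction. Thus $(Z,E)$ is a germ at a point, while $(Y,D)$ and $(X,C)$ are germs at a point with a marked direction in $D$ or in $C$. Isomorphisms preserve the markings.

In \S\ref{pp} we simplify the definition of pseudo-product structures of $G_2$-type and relate them to $(2,3,5)$-distributions. In \S\ref{duality} we prove the duality. In \S\ref{examples} we apply the formulas to two examples.

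\medskip

Everything is of class $C^\infty$. Statements of \cite{IKTY} are numbered as in its arXiv version.

\section{Pseudo-product structures and prolongations}\label{pp}

We identify a distribution with its module of sections, and write $\langle v_1,\dots,v_r\rangle$ for the module generated by vector fields $v_i$. For two modules, $[G_1,G_2]$ is the module generated by $G_1$, $G_2$ and their brackets; it suffices to take brackets of generators. We put $\pa E=\pa^{(1)}E=[E,E]$ and $\pa^{(j+1)}E=[E,\pa^{(j)}E]$.

\begin{Def}[\cite{IKTY}]\label{g2}
Let $E=K\oplus L$ be a sum of two line fields on a $6$-manifold $Z$. It is a {\it pseudo-product structure of $G_2$-type} if $E,\pa E,\dots,\pa^{(4)}E$ are distributions of ranks $2,3,4,5,6$ and
$$
\begin{array}{llll}
[K,L]=\pa E, & [K,\pa E]=\pa^{(2)}E, & [K,\pa^{(2)}E]=\pa^{(3)}E, & [K,\pa^{(3)}E]=\pa^{(3)}E,\\[2pt]
 & [L,\pa E]=\pa E, & [L,\pa^{(2)}E]=\pa^{(2)}E, & [L,\pa^{(3)}E]=\pa^{(4)}E.
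\end{array}
$$
\end{Def}

For an arbitrary sum $E=K\oplus L$, choose generators $k,l$ of $K,L$ and set
$$
v'=[k,v],\qquad F_j=\langle k,l,l',\dots,l^{(j)}\rangle,\qquad m=[l,l'''].
$$
Then $F_0=E$, $F_1=\pa E$ and $F_{j+1}=[K,F_j]$. Consider the conditions
\begin{itemize}
\item[(A)] $[l,l']\in F_1$, that is, $[L,F_1]=F_1$;
\item[(B)] $l''''\in F_3$, that is, $[K,F_3]=F_3$;
\item[(N)] $k,\,l,\,l',\,l'',\,l''',\,m$ form a frame of $TZ$.
\end{itemize}
Conditions (A) and (B) are the Serre relations $(\operatorname{ad}l)^2k=0$ and $(\operatorname{ad}k)^4l=0$ of $G_2$, taken modulo lower terms.

\begin{Lem}\label{key}
Assume {\rm (A)}. Then
\begin{equation}\label{keyeq}
[l,l'']\in F_2,\qquad [l',l'']\equiv -m \mod F_3.
\end{equation}
Moreover $[L,F_2]=F_2$, $[L,F_3]=F_3+\langle m\rangle$, and $\pa^{(j)}E=F_j$ for $j\le 3$.
\end{Lem}

\begin{proof}
By the Jacobi identity, $v\mapsto v'$ is a derivation of the bracket, which gives \eqref{leibniz}. It maps $F_j$ into $F_{j+1}$, so (A) gives $[l,l']'\in F_2$ and $[l,l']''\in F_3$. This is \eqref{keyeq}. The formulas for $[L,F_2]$ and $[L,F_3]$ follow by bracketing $l$ with the generators. Finally $[E,F_j]=[K,F_j]+[L,F_j]=F_{j+1}$ for $j=1,2$.
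\end{proof}

\begin{Prop}\label{serre}
The sum $E=K\oplus L$ is of $G_2$-type if and only if {\rm (A)}, {\rm (B)} and {\rm (N)} hold.
\end{Prop}

\begin{proof}
Condition (A) is one of the seven relations, so we may assume it. By Lemma \ref{key}, the other relations in the first three columns then hold automatically. The two in the last column, together with $\pa^{(4)}E=TZ$, say that $F_4=F_3$ and $F_3+\langle m\rangle=TZ$. These are (B) and (N). The remaining ranks follow from (N).
\end{proof}

Next we describe both sides of the duality by one construction. A {\it cone structure} $C$ on a $5$-manifold $M$ is given by a germ of a $6$-dimensional submanifold $P(C)\subset P(TM)$ whose projection $\pi$ to $M$ is a submersion. Thus the curves $P(C_x)$ form a locally trivial smooth family; they need not be projectively equivalent. The {\it prolongation} of $C$ is the triple
$$
Z=P(C),\qquad E_{(x,\ell)}=\pi_*^{-1}(\ell),\qquad V=\Ker\pi_*.
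$$
A distribution $D$ of rank $2$ with a marked direction gives a cone structure $P(D)$. Any arc of $P(D_y)$ spans $D_y$, so two marked distributions are isomorphic exactly when their cone structures are.

Call a germ $(Z,E,V)$ {\it admissible} if $\dim Z=6$, the distributions $E$ and $\pa E$ have ranks $2$ and $3$, and $V\subset E$ is a line field.

\begin{Lem}\label{prolong}
Prolongation is a bijection from isomorphism classes of cone structures on $5$-manifolds to isomorphism classes of admissible triples.
\end{Lem}

\begin{proof}
Let $V\subset E\subset TZ$ have ranks $1,2,6$, and let $\pi:Z\to M=Z/V$ be the local leaf space. Take coordinates $(x,\theta)$ with $\pi(x,\theta)=x$. Then
\begin{equation}\label{coord}
V=\langle\pa_\theta\rangle,\qquad E=\langle\pa_\theta,\xi\rangle,\qquad \xi=\sum_{i=1}^5 a_i(x,\theta)\frac{\pa}{\pa x_i},
\end{equation}
and $[\pa_\theta,\xi]=\xi_\theta$. The map
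$$
\iota:Z\to P(TM),\qquad z\mapsto\pi_*E_z=(x,[\xi(x,\theta)]),
$$
is an immersion exactly when $\xi$ and $\xi_\theta$ are independent, that is, when $\pa E$ has rank $3$. In that case its image is a cone structure, and $\iota$ identifies $(Z,E,V)$ with the prolongation of this cone structure. If $(Z,E,V)$ is itself the prolongation of $C$, then $\iota$ is the inclusion of $P(C)$. The two constructions are therefore mutually inverse. Both are independent of coordinates, so they respect isomorphisms.
\end{proof}

For a module $G$ on $M$, let $\pi^{-1}G$ be generated by $\pa_\theta$ and by the elements of $G$, regarded as fields independent of $\theta$. Clearly $\pi^{-1}[G_1,G_2]=[\pi^{-1}G_1,\pi^{-1}G_2]$. We also need the standard criterion for a distribution $F\supset V$ to descend:
\begin{equation}\label{descent}
F=\pi^{-1}G\ \text{ for a distribution $G$ on $M$}\iff [V,F]=F.
\end{equation}
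To see the implication $\Leftarrow$, take a frame of $F/V$ whose coefficient matrix in the $\pa/\pa x_i$ contains an identity block. Its $\theta$-derivatives lie in $F/V$ and vanish in that block, so they are zero.

\begin{Th}\label{Yside}
Prolongation, with $L=V$, gives a bijection between isomorphism classes of marked $(2,3,5)$-distributions and of pseudo-product structures of $G_2$-type.
\end{Th}

\begin{proof}
Let $(Z,E,L)$ be admissible, put $Y=Z/L$, and let $K$ be any complement of $L$ in $E$. The cone structure on $Y$ comes from a distribution $D$ of rank $2$ exactly when $F_1=\langle\pa_\theta,\xi,\xi_\theta\rangle$ has the form $\pi^{-1}D$. By \eqref{descent}, this is (A). In that case \eqref{keyeq} gives
$$
\pi^{-1}(\pa D)=[F_1,F_1]=F_2,\qquad
\pi^{-1}(\pa^{(2)}D)=[F_1,F_2]=F_3+\langle[l',l'']\rangle=F_3+\langle m\rangle .
$$
Hence, whichever $K$ was chosen, the cone structure comes from a $(2,3,5)$-distribution if and only if (A) and (N) hold.

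Assume (A) and (N). By Lemma \ref{prolong} and Proposition \ref{serre}, it remains to show that exactly one complement satisfies (B). The distribution $F_3=\pa^{(3)}E$ does not depend on the complement. Each complement has a unique generator of the form $k+fl$. Bracketing with $k+fl$ maps $F_2$ into $F_3$, and
$$
[k+fl,\,l''']\equiv l''''+fm \mod F_3 .
$$
Since $m$ spans $TZ/F_3$, exactly one function $f$ makes this vanish.
\end{proof}

We now recall the cone structures of the other side, in the coordinates \eqref{coord}.

\begin{Def}[\cite{IKTY}]
Let $C$ be a cone structure on a $5$-manifold $X$. A {\it direction field} $s$ is a local section $\theta=s(x)$ of $P(C)\to X$. Its {\it linear approximation} and {\it osculating bundle} are
$$
T_sC=\langle\xi,\xi_\theta\rangle|_{\theta=s(x)},\qquad
O^{(2)}_sC=\langle\xi,\xi_\theta,\xi_{\theta\theta}\rangle|_{\theta=s(x)}.
$$
We call $C$ {\it non-degenerate} if $\xi,\xi_\theta,\xi_{\theta\theta},\xi_{\theta\theta\theta}$ are pointwise independent. We call it {\it Lagrangian} if it lies in a contact structure $H=\Ker\alpha$ in which every $T_sC$ is Lagrangian, that is, $d\alpha(\xi,\xi_\theta)=0$.
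\end{Def}

\section{The duality}\label{duality}

It remains to decide when the prolongation of a cone structure, now with $K=V$, has a complement $L$ making it of $G_2$-type. The answer is the main theorem of \cite{IKTY}.

\begin{Th}\label{main}
Prolongation gives natural bijections between the isomorphism classes of germs of the following three kinds:
\begin{itemize}
\item[{\rm (I)}] marked $(2,3,5)$-distributions $(Y,D)$;
\item[{\rm (II)}] pseudo-product structures $(Z,\,E=K\oplus L)$ of $G_2$-type;
\item[{\rm (III)}] non-degenerate Lagrangian cone structures $(X,C)$, $\dim X=5$, such that
\begin{equation}\tag{$*$}
\pa(T_sC)\subset O^{(2)}_sC\quad\text{for every direction field } s.
\end{equation}
\end{itemize}
Starting from {\rm (II)}, the other two structures are
$$
Y=Z/L,\quad D=\pa E/L,\qquad X=Z/K,\quad C_x=\bigcup_{z\in\pi_X^{-1}(x)}\pi_{X*}L_z .
$$
\end{Th}

\begin{proof}
Theorem \ref{Yside} relates (I) and (II). Let $(Z,E,K)$ be the admissible triple of a cone structure $(X,C)$. By Lemma \ref{prolong} and Proposition \ref{serre}, it suffices to prove the following: {\it $C$ belongs to {\rm (III)} if and only if some complement $L$ of $K$ in $E$ satisfies {\rm (A)}, {\rm (B)}, {\rm (N)}, and such an $L$ is unique.}

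Use \eqref{coord} with $k=\pa_\theta$, so that primes are $\theta$-derivatives. Each complement has a unique generator $l=\xi+uk$, and
$$
l^{(j)}\equiv\xi^{(j)} \mod K,\qquad F_j=\langle k,\xi,\xi',\dots,\xi^{(j)}\rangle .
$$
So $C$ is non-degenerate exactly when $F_3$ has rank $5$. Both (III) and (N) include this requirement, and we assume it. We now match the three conditions in turn.

\medskip\noindent
{\it Condition {\rm (A)} holds for some $u$ if and only if $(*)$ holds, and $u$ is then unique.}
For a direction field $s$, let the subscript $s$ denote the substitution $\theta=s(x)$. The Leibniz rule and the chain rule give
\begin{align}
[l,l']&\equiv[\xi,\xi']+u\,\xi'' &&\mod F_1,\label{u}\\
[\xi_s,\xi'_s]&\equiv[\xi,\xi']_s+\xi_s(s)\,\xi''_s &&\mod T_sC.\label{s}
\end{align}
Every point of $Z$ lies on a direction field, so \eqref{s} shows that $(*)$ is equivalent to $[\xi,\xi']\in F_2$. Since $\xi''$ spans the line bundle $F_2/F_1$, \eqref{u} shows that the same condition is equivalent to the existence of $u$, and that $u$ is unique.

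\medskip\noindent
{\it Condition {\rm (B)} holds if and only if $C$ lies in a hyperplane field $H$.}
If $\xi$ takes values in $H$, so do its $\theta$-derivatives. Hence $C\subset H$ is equivalent to $F_3=\pi^{-1}H$, and \eqref{descent} applies.

\medskip\noindent
{\it Given {\rm (A)} and {\rm (B)}, condition {\rm (N)} holds if and only if $H$ is contact, and $C$ is then Lagrangian.}
Write $H=\Ker\alpha$, and denote the pull-back of $\alpha$ to $Z$ by the same letter, so that its kernel there is $F_3$. In the basis $\xi,\xi',\xi'',\xi'''$ of $H$, the form $d\alpha$ has entries
$$
\omega_{ij}=d\alpha(l^{(i)},l^{(j)})=-\alpha([l^{(i)},l^{(j)}]),\qquad 0\le i,j\le 3 .
$$
By (A) and \eqref{keyeq}, we have $\omega_{01}=\omega_{02}=0$ and $\omega_{12}=-\omega_{03}=\alpha(m)$. The Pfaffian is therefore
$$
\omega_{01}\omega_{23}-\omega_{02}\omega_{13}+\omega_{03}\omega_{12}=-\alpha(m)^2 .
$$
So $H$ is contact exactly when $\alpha(m)\neq0$, which is (N). The equation $\omega_{01}=0$ is the Lagrangian condition.

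\medskip
The three statements together prove the claim, and hence the theorem.
\end{proof}

\begin{Rem}
By \eqref{s}, it is enough to check $(*)$ on the constant direction fields of one coordinate system. For a non-degenerate cone structure inside a contact structure, $(*)$ already implies the Lagrangian condition. The proof also works unchanged for real-analytic and holomorphic germs.
\end{Rem}

\section{Cone structures on the Heisenberg group}\label{examples}

We test the criterion on the two families in \cite[\S4]{IKTY}. On $\R^5$, with $\pa_i=\pa/\pa x_i$, the fields
$$
X_1=\pa_1,\quad X_2=\pa_2+x_3\pa_5,\quad X_3=\pa_3-2x_2\pa_5,\quad X_4=\pa_4+x_1\pa_5
$$
span a contact structure $H$. Their non-zero brackets are $[X_1,X_4]=\pa_5$ and $[X_2,X_3]=-3\pa_5$. For functions $p,q$ of $(x_1,\theta)$, the field $\xi=X_1+\theta X_2+pX_3+qX_4$ defines a cone structure in $H$, and
$$
[\xi,\xi']=(q'-3\theta p'+3p)\,\pa_5+(\pa_1p')X_3+(\pa_1q')X_4 .
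$$

\begin{Ex}
Let $p,q$ depend only on $\theta$. Then both $(*)$ and the Lagrangian condition are equivalent to $q'=3\theta p'-3p$. When this holds, $p''q'''-p'''q''=3(p'')^2$, so the cone is non-degenerate exactly where $p''\ne0$. Thus every $p$ with $p''(0)\neq0$ yields a $(2,3,5)$-distribution, with $l=\xi$. This recovers the equation in \cite[Example 4.3]{IKTY}; see \cite{HT} for more on such structures.
\end{Ex}

\begin{Ex}
Let $p=\theta^2+a$ and $q=\theta^3-3\theta a$ with $a=a(x_1)$, as in \cite[Example 4.2]{IKTY}. This cone structure is non-degenerate and Lagrangian, and $[\xi,\xi']=-\frac12(\pa_1a)\,\xi'''$. It satisfies $(*)$ only when $a$ is constant. Hence $(*)$ cannot be dropped from Theorem \ref{main}.
\end{Ex}

\end{document}
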